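# Universal theories with a unique strictly $\omega$-generated model

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theory is $\kappa$-unique if, up to isomorphism, it has exactly one model whose smallest generating sets have power $\kappa$. Givant and Shelah proved that a universal theory that is $\kappa$-unique for one uncountable $\kappa$ is so for all uncountable $\kappa$, and they asked whether one may start from $\kappa=\omega$. We show that one may for all universal Horn theories, in languages of any size. This completes the answer to a question of Givant that goes back to Tarski. One may also start from $\omega$ if the theory of the infinite models is superstable, or if there is an infinite finitely generated model and the theory is stable or countable. The question for arbitrary universal theories remains open.

&nbsp;

In a large language the cardinality of a model is a crude measure of its size: a real vector space of dimension one has as many elements as a space of dimension continuum. For universal theories it is better to count generators. A model is *strictly $\kappa$-generated* if it has a generating set of power $\kappa$ and none of smaller power. A theory $T$ is *$\kappa$-unique* if it has exactly one such model, up to isomorphism. For $\kappa>|T|$ this is categoricity in power $\kappa$.

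Tarski wanted a variant of categoricity that, for universal Horn theories, would pass from any one infinite power to all the others. Neither categoricity itself nor his own candidate, freeness in power, does so; Givant–Shelah [1994] recounts the history. Givant [1979] asked whether uniqueness does:

> (G) If a universal Horn theory is $\kappa$-unique for one infinite $\kappa$, is it $\kappa$-unique for all infinite $\kappa$?

He proved this for countable theories. He also showed that a universal Horn theory categorical in powers $>|T|$ is $\kappa$-unique for all infinite $\kappa$.

Givant and Shelah [1994] then proved that, for every universal theory, uniqueness in one uncountable power implies uniqueness in all uncountable powers. This left (G) open only for uncountable $\omega$-unique theories. They asked, more generally, whether every $\omega$-unique universal theory is categorical in powers $>|T|$.

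Write $T_\infty$ for the theory of the infinite models of $T$, and call $T$ *locally finite* if its finitely generated models are finite. Our result is the following.

**Theorem.** *Let $T$ be an $\omega$-unique universal theory in a language of any cardinality. Then $T_\infty$ is complete and model complete. Moreover, $T$ is $\kappa$-unique for every infinite $\kappa$, and so categorical in all powers $>|T|$, in each of these cases:*

1. *$T$ is a universal Horn theory;*
2. *$T$ is not locally finite and $T_\infty$ is stable;*
3. *$T$ is not locally finite and is countable;*
4. *$T_\infty$ is superstable.*

**Corollary.** *The answer to* (G) *is yes. If a universal Horn theory is $\kappa$-unique for some infinite $\kappa$, then every model of it that is not finitely generated is free.*

Uniqueness in an uncountable power makes $T_\infty$ superstable (Givant–Shelah [1994], Theorem 6). So the stability assumptions in cases 2 and 4 are necessary for the conclusion. A countable $\omega$-unique universal theory is locally finite exactly when it is $\omega$-categorical. So case 3 says that such a theory is $\omega$-categorical or $\omega_1$-categorical.

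We do not settle the question of Givant and Shelah in full. Our results reduce it to the following two parts.

**Problem.** *(a) If $T$ is a countable $\omega$-categorical universal theory, must $T_\infty$ be superstable? (b) If $T$ is an uncountable $\omega$-unique universal theory that is not locally finite, must $T_\infty$ be stable?*

The closest earlier work, besides the papers already mentioned, is Hrushovski [1989]. It proves Kueker's conjecture for countable theories that are stable or have Skolem functions. Case 3 can be deduced from the Skolem case after naming the generators of an infinite finitely generated model. We include a short direct proof, but the substance of this paper concerns uncountable languages.

The categoricity theorems for universal classes in Hyttinen–Kangas [2018] and Mazari-Armida–Vasey [2018] measure models by cardinality and make assumptions about uncountable models. The latter paper asks an infinitary form of part (a) of the Problem. The Corollary may also be compared with Kearnes–Kiss–Szendrei [2018], where varieties whose finitely generated members are free are shown to have only free members.

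An example of a familiar kind shows why the methods for countable theories do not suffice. Let $G=(\mathbb Z/2)^\omega$, with a constant for each element and a predicate for each subgroup $H_n$ of sequences that begin with $n$ zeros. The models of its universal theory are the groups $G\oplus V$, where $V=\bigcap_nH_n$ is an arbitrary vector space over $\mathbb Z/2$. This theory is unique in every infinite power. Yet it has no strongly minimal formula, since every infinite definable set contains almost all of a coset of some $H_n$.

Our method is to compare two increasing $\omega$-chains of finitely generated models, whose unions must be isomorphic. One chain is generated by a well-behaved sequence, and the other is built to violate some property of the first. In this way we prove model completeness, and then show that a single minimal type over a finitely generated model yields uniqueness in all powers. Next we find such a type in the stable, countable and Horn cases. Locally finite theories are treated last.

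We now fix notation. The language of $T$ is $L$, and $|T|=|L|+\omega$. We identify a model with its universe, and write $\operatorname{Sg}(X,Y,\dots)$ for the submodel generated by $X\cup Y\cup\cdots$. We abbreviate "finitely generated" to "f.g.". A theory *eliminates $\exists^\infty$* if, for each formula $\varphi(x,\bar y)$, the finite sets defined by its instances have bounded size.

For a universal theory, three simple observations will be used without comment.

- The union of a strictly increasing $\omega$-chain of f.g. models is strictly $\omega$-generated, and each f.g. submodel of the union lies in a member of the chain.
- In a model that is not f.g., every finite set lies in a strictly $\omega$-generated submodel.
- A model of power $>|T|$ is not f.g.

We shall also need the following known results. For the first see Chang–Keisler [1973], §3.1, and for the second see Shelah [1990] or Pillay [1996].

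**Fact 1.** *(Robinson) A theory is model complete if each of its models is existentially closed in every larger model. (Lindström) A countable universal-existential theory that has no finite models and is categorical in some infinite power is model complete.*

**Fact 2.** *Work in a monster model of a complete stable theory, and let $C$ be an elementary submodel.*

*(a) Every type over $C$ has a unique nonforking global extension. A global type does not fork over $C$ iff it is invariant under all automorphisms fixing $C$ pointwise. In that case it is definable over $C$, and so are the global types of its finite Morley sequences.*

*(b) Every infinite definable set belongs to a global type $r$ of $U$-rank $1$. If $r$ does not fork over $C$, then $r$ is the only nonalgebraic global extension of $r|C$.*

*(c) If a nonalgebraic global type $r$ does not fork over $C$, then an infinite Morley sequence $J$ of $r$ over $C$ is totally indiscernible over $C$, and $r$ is its average type. In particular, $r$ is invariant over $J$.*

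**Fact 3.** *A countable $\omega$-categorical superstable theory is $\omega$-stable* (Lachlan [1974]). *A countable complete $\omega$-stable theory without Vaughtian pairs is categorical in all uncountable powers* (Baldwin–Lachlan [1971]).

**Fact 4.** *A countable $\omega$-categorical universal Horn theory is categorical in all infinite powers* (Baldwin, Lachlan and McKenzie, in Baldwin–Lachlan [1973]; Palyutin, in Abakumov–Palyutin–Shishmarev–Taitslin [1973]).

**Main Hypothesis.** *From now on $T$ is an $\omega$-unique universal theory, and $\mathfrak F$ is its strictly $\omega$-generated model. Through Theorem 13 we also assume that $T$ is not locally finite, and we fix an infinite f.g. model $M_0$.*

We begin with model completeness. The usual proof of Lindström's theorem is not available, because closing a model under witnesses for existential formulas may take uncountably many generators.

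**Lemma 1.** *Every finite subset of $\mathfrak F$ lies in a f.g. submodel that is existentially closed in $\mathfrak F$.*

*Proof.* Fix a nonprincipal ultrafilter $U$ on $M_0$, and work in a sufficiently saturated elementary extension of $M_0$. Put $B_0=M_0$. Given $B_n$, let $a_n$ satisfy every formula over $B_n$ that is satisfied by $U$-almost all elements of $M_0$, and put $B_{n+1}=\operatorname{Sg}(B_n,a_n)$. Since $U$ is nonprincipal, $a_n\notin B_n$. Hence $N=\bigcup_nB_n$ is isomorphic to $\mathfrak F$, and it suffices to show that each $B_n$ is existentially closed in $N$.

(1) A formula over $B_n$ that is satisfied by $(a_n,\dots,a_{n+l})$ is satisfied by a tuple from $M_0$.

To see this, replace $a_{n+l}$ by an element of $M_0$, then $a_{n+l-1}$, and so on.

Now let $\varphi(\bar x)$ be a quantifier-free formula over $B_n$ with a solution in $N$. The solution has the form $\bar t(\bar b,a_n,\dots,a_{n+l})$, for terms $\bar t$ and a tuple $\bar b$ from $B_n$. By (1), there is $\bar m$ in $M_0$ such that $\bar t(\bar b,\bar m)$ is a solution. This solution lies in $B_n$. ∎

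**Lemma 2.** *$\mathfrak F$ is existentially closed in every model of $T$ that extends it.*

*Proof.* Let $A\subseteq A'$ be infinite f.g. models. Call $A'$ *full over* $A$ if every existential sentence with parameters in $A$ that holds in some model of $T$ extending $A'$ already holds in $A'$.

(1) Every infinite f.g. model $A$ has a f.g. extension that is full over $A$.

Suppose not. Then there is a chain $A=A_0\subset A_1\subset\cdots$ of f.g. models such that, for each $n$, some existential sentence $\varphi_n$ over $A$ holds in $A_{n+1}$ and fails in $A_n$. Its union $N$ is isomorphic to $\mathfrak F$. By Lemma 1, some f.g. $B\supseteq A$ is existentially closed in $N$. Choose $n$ with $B\subseteq A_n$. The sentence $\varphi_n$ holds in $N$, hence in $B$, hence in $A_n$. This contradiction proves (1).

An extension of a model that is full over $A$ is again full over $A$. Also, every infinite f.g. model has a proper f.g. extension. So we can build a strictly increasing chain of f.g. models $M_0=A_0\subset A_1\subset\cdots$ with $A_{n+1}$ full over $A_n$. Its union is existentially closed in every larger model of $T$, and is isomorphic to $\mathfrak F$. ∎

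**Theorem 3.** *$T_\infty$ is complete and model complete.*

*Proof.* Let $N\subseteq N'$ be infinite models of $T$. We show that $N$ is existentially closed in $N'$. If $N$ is not f.g., then each finite subset of $N$ lies in a submodel of $N$ isomorphic to $\mathfrak F$, and Lemma 2 applies.

In general, take an elementary extension $(N'_1,N_1)$ of the pair $(N',N)$ with $|N_1|>|T|$. An existential sentence over $N$ that holds in $N'$ holds in $N'_1$. It then holds in $N_1$, by the case just treated, and so in $N$. By Fact 1, $T_\infty$ is model complete.

Every infinite model has an elementary extension that is not f.g. That extension contains a copy of $\mathfrak F$, necessarily as an elementary submodel. Thus all infinite models are elementarily equivalent to $\mathfrak F$. ∎

Through Theorem 13 we work in a monster model $\mathfrak M$ of $T_\infty$ containing $M_0$. Unless we speak of a "model of $T$", a *model* is now a small infinite submodel of $\mathfrak M$.

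By Theorem 3, every model is an elementary submodel of $\mathfrak M$. So if $X$ is infinite, then $\operatorname{Sg}(X)$ is both the definable and the algebraic closure of $X$. Moreover, isomorphisms between models extend to automorphisms of $\mathfrak M$. In particular, *any two strictly $\omega$-generated models are conjugate under an automorphism of $\mathfrak M$*.

**Definition.** A complete $1$-type $p$ over a model $B$ is *minimal* if it is nonalgebraic and, for every model $C\supseteq B$, all realizations of $p$ outside $C$ have the same type over $C$.

In the next three lemmas, $p$ is a minimal type over a f.g. model $B$, and $P$ is its set of realizations in $\mathfrak M$. The first lemma is the classical exchange argument for strongly minimal sets.

**Lemma 4.** *If $C\supseteq B$ is a model, $a\in P$, and $d\in\operatorname{Sg}(C,a)\setminus C$, then $a\in\operatorname{Sg}(C,d)$.*

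*Proof.* Write $d=t(a)$, where $t$ is a term with parameters in $C$. Suppose $a\notin\operatorname{Sg}(C,d)$. By minimality, $t(x)=d$ for all $x\in P\setminus\operatorname{Sg}(C,d)$.

Since $d\notin C$, some automorphism over $C$ moves $d$ to an element $d'\ne d$. Then $t(x)=d'$ for all $x\in P\setminus\operatorname{Sg}(C,d')$. Any $x\in P\setminus\operatorname{Sg}(C,d,d')$ gives a contradiction. ∎

Thus, for each model $C\supseteq B$, generation over $C$ is a pregeometry on $P$. Call $J\subseteq P$ *independent over* $C$ if no $a\in J$ lies in $\operatorname{Sg}(C,J\setminus\{a\})$. By minimality and induction, a bijection between two sets independent over $C$ is elementary over $C$.

The hypothesis of $\omega$-uniqueness tells us that every strictly $\omega$-generated model is generated, over a finite set, by realizations of some conjugate of $p$. The next lemma replaces the conjugate by $p$ itself.

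**Lemma 5.** *Let $N\supseteq B$ be a strictly $\omega$-generated model, and suppose that no f.g. submodel of $N$ contains $P\cap N$. Then $N=\operatorname{Sg}(C,P\cap N)$ for some f.g. model $C\subseteq N$.*

*Proof.* Take a countably infinite $I\subseteq P$ independent over $B$. The model $\operatorname{Sg}(B,I)$ is strictly $\omega$-generated, so an automorphism $\sigma$ maps it onto $N$. Enumerate $\sigma I$ as $a_0,a_1,\dots$, and put
$$B_n=\operatorname{Sg}(\sigma B,a_0,\dots,a_{n-1}).$$
Then $N=\bigcup_nB_n$.

Choose $m$ with $B\subseteq B_m$, and choose $d\in (P\cap N)\setminus B_m$. There is $k\ge m$ with $d\in B_{k+1}\setminus B_k$. Put $C=B_k$. By Lemma 4, applied to the minimal type $\sigma p$, there are terms $s,t$ with parameters in $C$ such that
$$d=t(a_k),\qquad a_k=s(d).$$
For $i\ge k$, the element $a_i$ has the same type over $C$ as $a_k$. Since $B\subseteq C$, it follows that $t(a_i)\in P\cap N$ and $a_i=s(t(a_i))$. Hence $C$ and $P\cap N$ generate $N$. ∎

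**Lemma 6.** *There is a f.g. model $C\supseteq B$ with $\mathfrak M=\operatorname{Sg}(C,P)$.*

*Proof.* Suppose not. Put $A_0=B$. Given $A_n$, choose
$$c_n\notin\operatorname{Sg}(A_n,P),\qquad d_n\in P\setminus A_n,$$
and put $A_{n+1}=\operatorname{Sg}(A_n,c_n,d_n)$.

The union $N$ of this chain satisfies the hypotheses of Lemma 5. So $N=\operatorname{Sg}(A_n,P\cap N)$ for some $n$. This contradicts the choice of $c_n$. ∎

**Theorem 7.** *If there is a minimal type over some f.g. model, then $T$ is $\kappa$-unique for every infinite $\kappa$.*

*Proof.* Keep the notation above, take $C$ as in Lemma 6, and let $\bar c$ generate $C$.

(1) Every model that is not f.g. is $\omega$-saturated.

Each finite subset of such a model lies in an elementary submodel isomorphic to $\mathfrak F$. So it suffices to treat $N=\operatorname{Sg}(C,J)$, where $J\subseteq P$ is countably infinite and independent over $C$.

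A finite subset of $N$ lies in $C_0=\operatorname{Sg}(C,J_0)$ for some finite $J_0\subseteq J$. By Lemma 6, any $d\in\mathfrak M$ lies in $\operatorname{Sg}(C_0,\bar a)$ for some finite tuple $\bar a$ from $P$, which we may take independent over $C_0$. An automorphism over $C_0$ moves $\bar a$ into $J\setminus J_0$, and so moves $d$ into $N$. This proves (1).

(2) Every model $N$ that is not f.g. is isomorphic to $\operatorname{Sg}(C,J)$ for some infinite $J\subseteq P$ independent over $C$.

By (1), $N$ realizes the type of $\bar c$. After applying an automorphism, we may assume $C\subseteq N$. Let $d\in N$, and write $d=t(\bar c,\bar a)$ with $\bar a$ from $P$. By (1) again, $N$ contains a realization $\bar a'$ of the type of $\bar a$ over $\bar c,d$. Then $d=t(\bar c,\bar a')$, and $\bar a'$ lies in $P$ because $B\subseteq\operatorname{Sg}(\bar c)$.

Hence $N=\operatorname{Sg}(C,P\cap N)$. A basis $J$ of $P\cap N$ over $C$ is infinite, since $N$ is not f.g., and is as required in (2).

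Independent sets $J$ of every infinite power exist, and $|J|$ determines the isomorphism type of $\operatorname{Sg}(C,J)$. This model is strictly $|J|$-generated. Indeed, a set of smaller power lies in $\operatorname{Sg}(C,J')$ for a proper subset $J'$ of $J$. The theorem now follows from (2). ∎

It remains to find a minimal type over a f.g. model. A stable theory always has minimal types, but they need not be based on finite sets. Two lemmas overcome this difficulty.

**Lemma 8.** *If $T_\infty$ is stable, then it eliminates $\exists^\infty$.*

*Proof.* Suppose that $\varphi(x,\bar y)$ has finite instances of unbounded size. Since $M_0\prec\mathfrak M$, there are $\bar b_k$ in $M_0$ with
$$k\le|\varphi(\mathfrak M,\bar b_k)|<\omega\qquad(k<\omega).$$
Fix a nonprincipal ultrafilter $U$ on $\omega$.

Put $A_0=M_0$. Given $A_n$, let $\bar e_n$ satisfy every formula over $A_n$ that holds of $\bar b_k$ for $U$-almost all $k$. The set $\varphi(\mathfrak M,\bar e_n)$ is infinite. Let $A_{n+1}$ be generated by $A_n$, $\bar e_n$, and one element of $\varphi(\mathfrak M,\bar e_i)\setminus A_n$ for each $i\le n$. The union $N$ is strictly $\omega$-generated, and:

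(1) For each $i$, no f.g. submodel of $N$ contains $\varphi(N,\bar e_i)$.

Now take a nonalgebraic $1$-type over $M_0$ and a Morley sequence $I$, of length $\omega$, of its nonforking extension. The model $\operatorname{Sg}(M_0,I)$ is conjugate to $N$. So there are a f.g. model $B_0$, a global type $r$ that does not fork over $B_0$, and elements $a_n$ such that
$$N=\bigcup_nB_n,\qquad B_{n+1}=\operatorname{Sg}(B_n,a_n),\qquad a_n\models r|B_n.$$

Choose $i$ with $B_0\subseteq A_i$, and then $m$ with $\bar e_i$ in $B_m$. By (1), there is $d\in\varphi(N,\bar e_i)\setminus B_m$. Write $d=t(\bar c,\bar a)$, where $\bar c$ is in $B_m$ and $\bar a=(a_m,\dots,a_{m+l})$. Let $q(\bar u)$ be the global type of a Morley sequence of $r$ of length $l+1$. It is definable over $B_0$, and $\bar a$ realizes $q|B_m$.

By definability, there is a formula $\theta(\bar y)$ over $B_0$ that expresses the following:

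(2) For every $\bar z$, if $q$ contains the formula $\varphi(t(\bar z,\bar u),\bar y)$, then for some $w$ it contains the formula $t(\bar z,\bar u)=w$.

Each $\bar b_k$ satisfies $\theta$, because $\varphi(\mathfrak M,\bar b_k)$ is finite and $q$ is complete. Since $B_0\subseteq A_i$, the tuple $\bar e_i$ satisfies $\theta$ too.

Now $q$ contains $\varphi(t(\bar c,\bar u),\bar e_i)$, so it contains $t(\bar c,\bar u)=w$ for some $w$. This $w$ is unique, hence definable over $B_0$ and $\bar c$, hence in $B_m$. As $\bar a$ realizes $q|B_m$, we get $d=w\in B_m$, a contradiction. ∎

**Lemma 9.** *If $T_\infty$ eliminates $\exists^\infty$, then at least one of the following holds.*

*(i) Every countable subset of $\mathfrak M$ lies in a f.g. model.*

*(ii) There are a f.g. model $C$ and an infinite set $X\subseteq\mathfrak M$, definable over $C$, such that $a\in\operatorname{Sg}(D,d)$ whenever $D\supseteq C$ is a model, $a\in X$, and $d\in\operatorname{Sg}(D,a)\setminus D$.*

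*Proof.* Say that a term $t(x,\bar c)$ with parameters *splits* a definable set $X$ if infinitely many of the fibers
$$\{x\in X:t(x,\bar c)=d\},\qquad d\in\mathfrak M,$$
are infinite. By elimination of $\exists^\infty$, this is a first-order condition on $\bar c$. So if $X$ is definable over a model $C$ and is split by some term, then it is split by a term with parameters in $C$.

Suppose first that some infinite $X$, definable over a f.g. model $C$, is not split by any term. Let $D,a,d$ be as in (ii), and write $d=t(a,\bar c)$ with $\bar c$ in $D$. The values with infinite fiber form a finite set definable over $D$, so they lie in $D$. Hence the fiber over $d$ is finite. Thus $a$ is algebraic over $D\cup\{d\}$, and (ii) holds.

Suppose now that every infinite definable set is split by some term. Put $C_0=M_0$ and $X_0=\mathfrak M$. Given a f.g. model $C_n$ and an infinite set $X_n$ definable over it, choose a term $t_n(x)$ with parameters in $C_n$ that splits $X_n$. The values with infinite fiber form an infinite definable set, so we can choose such a value $d_n\notin C_n$. Put
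$$C_{n+1}=\operatorname{Sg}(C_n,d_n),\qquad X_{n+1}=\{x\in X_n:t_n(x)=d_n\}.$$

By saturation, there is $a\in\bigcap_nX_n$. Since $d_n=t_n(a)$, induction gives $C_n\subseteq\operatorname{Sg}(M_0,a)$ for all $n$. So the strictly $\omega$-generated model $\bigcup_nC_n$ lies in a f.g. model. By conjugacy, every strictly $\omega$-generated model lies in a f.g. model.

If $Y$ is countable, then $\operatorname{Sg}(M_0,Y)$ is either f.g. or strictly $\omega$-generated. Thus (i) holds. ∎

**Theorem 10.** *If $T_\infty$ is stable, then $T$ is $\kappa$-unique for every infinite $\kappa$.*

*Proof.* It is enough to find a global $1$-type $r$ of $U$-rank $1$ that is invariant over a f.g. model $B$. For then $r|B$ is minimal, by Fact 2(a) and (b), and Theorem 7 applies. By Lemma 8, one of the alternatives of Lemma 9 holds.

Suppose (i) holds. Take any global $1$-type $r$ of $U$-rank $1$, and a countably infinite Morley sequence $J$ of $r$ over a model over which $r$ does not fork. Some f.g. model $B$ contains $J$, and $r$ is invariant over $B$ by Fact 2(c).

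Suppose (ii) holds, with $C$ and $X$. Let $r$ be a global type of $U$-rank $1$ containing $X$, and let $N\supseteq C$ be a model over which $r$ does not fork. Choose $a\models r|N$, and put $B=\operatorname{Sg}(C,a)$. Let $\sigma$ be an automorphism fixing $B$ pointwise, and put $r'=\sigma r$ and $N'=\sigma N$. We must show that $r'=r$. Note that $a\models r'|N'$, that $C\subseteq N'$, and that $r'$ contains $X$.

Let $J$ be a Morley sequence of $r$ over $\operatorname{Sg}(N,N',a)$. Let $J'$ be a Morley sequence of $r'$ over $\operatorname{Sg}(N,N',a,J)$. Take both of length $\omega$. By Fact 2:

(1) $r$ is the only nonalgebraic global extension of $r|\operatorname{Sg}(C,J)$, and $r'$ is the only nonalgebraic global extension of $r'|\operatorname{Sg}(C,J')$.

The element $a$ followed by $J$ is a Morley sequence of $r$ over $N$, so it is totally indiscernible over $N$. The same holds for $a$, $J'$, $r'$ and $N'$. Therefore:

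(2) $a$ realizes both $r|\operatorname{Sg}(C,J)$ and $r'|\operatorname{Sg}(C,J')$.

We claim finally:

(3) $a\notin\operatorname{Sg}(C,J,J')$.

Otherwise, choose a shortest subsequence $b_1,\dots,b_k$ of $J$ followed by $J'$ such that $a\in\operatorname{Sg}(C,b_1,\dots,b_k)$. Since $a\notin C$, we have $k\ge1$. Put $D=\operatorname{Sg}(C,b_1,\dots,b_{k-1})$. Then $b_k\in X$ and $a\in\operatorname{Sg}(D,b_k)\setminus D$, so (ii) gives $b_k\in\operatorname{Sg}(D,a)$. But $b_k$ was chosen nonalgebraic over a model containing $D$ and $a$. This proves (3).

By (3), the type of $a$ over $\operatorname{Sg}(C,J,J')$ has a nonalgebraic global extension. By (1) and (2), that extension equals both $r$ and $r'$. ∎

For countable theories no stability assumption is needed. As noted earlier, this also follows from Hrushovski [1989].

**Theorem 11.** *If $T$ is countable, then $T$ is $\kappa$-unique for every infinite $\kappa$.*

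*Proof.* Every finite tuple lies in a copy of the countable model $\mathfrak F$. So $T_\infty$ has only countably many types over $\varnothing$, and it has a countable saturated model. A saturated model is not f.g., since for each tuple $\bar b$ it realizes the formulas $x\ne t(\bar b)$, $t$ a term, simultaneously. Hence $\mathfrak F$ is saturated.

(1) If $X\subseteq\mathfrak M$ is infinite and definable over a f.g. model $C$, then $\mathfrak M=\operatorname{Sg}(C,X)$.

Indeed, choose $a_n\in X\setminus\operatorname{Sg}(C,a_0,\dots,a_{n-1})$ for $n<\omega$. The model generated by $C$ and the $a_n$ is a copy of $\mathfrak F$, so it realizes every type over the generators of $C$. Thus each element of $\mathfrak M$ is conjugate over $C$ to an element of $\operatorname{Sg}(C,X)$. As this set is invariant over $C$, (1) follows.

(2) $T_\infty$ eliminates $\exists^\infty$.

Otherwise there are a formula $\varphi$ and a tuple $\bar e$ such that $X=\varphi(\mathfrak M,\bar e)$ is infinite, while every formula true of $\bar e$ is true of some $\bar b$ with $\varphi(\mathfrak M,\bar b)$ finite. Apply (1) with $C=\operatorname{Sg}(M_0,\bar e)$. By compactness, there are finitely many terms $t_j$ and a tuple $\bar c$ such that every element of $\mathfrak M$ has the form $t_j(\bar c,\bar x)$ with $\bar x$ from $X$. The existence of such a $\bar c$ is a first-order property of $\bar e$. Passing to a suitable $\bar b$, we find that $\mathfrak M$ is finite. This proves (2).

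The nonalgebraic $1$-types over $M_0$ form a nonempty countable compact space, which has an isolated point $p$. Let $\theta(x)$ isolate $p$ in this space. Every subset of $\theta(\mathfrak M)$ definable over $M_0$ is finite or cofinite. By (2) and $M_0\prec\mathfrak M$, this remains true for arbitrary parameters. So $p$ is minimal, and Theorem 7 applies. ∎

We turn to Horn theories. Their classes of models are closed under nonempty direct products and proper reduced products, and they contain free models on any nonempty set of generators. The second half of the next proof is the standard argument that a f.g. projective algebra is finitely presented.

**Lemma 12.** *Let $T$ be a universal Horn theory, and let $\bar a$ generate an infinite model $A$ of $T$. There is a finite conjunction of equations $\chi(\bar x)$, true of $\bar a$, that implies in $T$ every atomic formula true of $\bar a$.*

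*Proof.* The free model on generators $z_0,z_1,\dots$ is strictly $\omega$-generated, since no free generator lies in the submodel generated by the others. So we may take it to be $\mathfrak F$.

Choose $u\ne v$ in $A$. Let $c_n\in A^\omega$ have the value $u$ at $n$ and the value $v$ elsewhere. Let $A_n$ be the submodel of $A^\omega$ generated by the constant sequences and $c_0,\dots,c_{n-1}$. Each member of $A_n$ is constant from coordinate $n$ on, so $c_n\notin A_n$. Hence $\bigcup_nA_n\cong\mathfrak F$.

The diagonal embedding and the projection to coordinate $0$ now yield homomorphisms
$$\iota:A\to\mathfrak F,\qquad\rho:\mathfrak F\to A,\qquad\rho\iota=\mathrm{id}_A.$$
Write $\iota(\bar a)=\bar t(\bar z)$, where $\bar z$ is a finite tuple of free generators, and write $\rho(\bar z)=\bar s(\bar a)$. Let $\chi(\bar x)$ be
$$\bar x=\bar t(\bar s(\bar x)).$$
It holds of $\bar a$, because $\rho\iota=\mathrm{id}_A$.

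Suppose that $\bar a'$ satisfies $\chi$ in a model $N$ of $T$. Choose a homomorphism $h:\mathfrak F\to N$ with $h(\bar z)=\bar s(\bar a')$. Then $h\iota(\bar a)=\bar t(\bar s(\bar a'))=\bar a'$. So $\bar a'$ satisfies every atomic formula true of $\bar a$. ∎

**Theorem 13.** *If $T$ is a universal Horn theory, then $T$ is $\kappa$-unique for every infinite $\kappa$.*

*Proof.* Let $\bar b$ generate $M_0$. Call a subset of $M_0$ *basic* if it is defined by a finite conjunction $\theta(x,\bar b)$ of atomic formulas. Since $\bar b$ generates $M_0$, allowing other parameters from $M_0$ gives the same sets.

(1) There is no strictly decreasing infinite sequence of basic sets.

Suppose that $\theta_n(x,\bar b)$, $n<\omega$, define such a sequence. Choose $c_n\in M_0$ satisfying $\theta_n$ but not $\theta_{n+1}$. Form the reduced power of $M_0$ modulo the filter of cofinite subsets of $\omega$, and regard $M_0$ as a submodel of it. The class $c$ of $(c_n)_{n<\omega}$ satisfies every $\theta_n(x,\bar b)$.

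Apply Lemma 12 to the tuple $(c,\bar b)$, which generates an infinite model of $T$, to obtain $\chi$. As $\chi$ is a finite conjunction of equations, $\chi(c_n,\bar b)$ holds in $M_0$ for all large $n$. But $\chi$ implies $\theta_{n+1}$ in $T$. This contradicts the choice of $c_n$, and proves (1).

By (1), we may choose a basic set that is minimal among those with at least two elements. Let $\theta(x,\bar b)$ define it. This set is infinite. For if it had finite size $k\ge2$, then $\theta(x,\bar b)$ would have $k^2$ solutions in $M_0\times M_0$, whereas the diagonal embedding is elementary by Theorem 3.

For each atomic formula $\psi(x,\bar y)$, the choice of $\theta$ shows that the following holds in $M_0$, and therefore in $\mathfrak M$:

(2) For every $\bar y$, either at most one solution of $\theta(x,\bar b)$ satisfies $\psi(x,\bar y)$, or all solutions do.

Let $D\supseteq M_0$ be a model. By (2), any two solutions of $\theta(x,\bar b)$ outside $D$ satisfy the same atomic formulas over $D$. They therefore generate isomorphic models over $D$, and so have the same type over $D$. Thus the nonalgebraic type over $M_0$ containing $\theta(x,\bar b)$ is minimal, and Theorem 7 applies. ∎

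For the rest of the paper, the $\omega$-unique universal theory $T$ is locally finite. In this case the size of the language plays no role.

**Lemma 14.** *There is a countable $L_0\subseteq L$ such that every symbol of $L$ has, throughout the infinite models of $T$, the same interpretation as some symbol of $L_0$. The $L_0$-reducts of these models are the infinite models of a countable $\omega$-categorical universal theory $T_0$, which is Horn if $T$ is. In particular, $T_\infty$ is complete and model complete.*

*Proof.* The model $\mathfrak F$ is countable, being the union of a chain of finite models. No infinite model is f.g., so each finite tuple in an infinite model lies in a copy of $\mathfrak F$. Hence, for each $n$, only countably many quantifier-free $n$-types are consistent with $T_\infty$.

A countable Stone space has only countably many clopen sets. So, modulo $T_\infty$, there are only countably many formulas of the forms $R(\bar x)$ and $f(\bar x)=y$, where constants count as function symbols. Choose a representative for each class of equivalent symbols of the same kind and arity, and let $L_0$ consist of these representatives.

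Obtain $T_0$ from $T$ by replacing each symbol with its representative. Infinite models of $T$ restrict to models of $T_0$. Conversely, a model of $T_0$ expands to a model of $T$ when each symbol is interpreted as its representative.

A countably infinite model of $T$ is strictly $\omega$-generated, so $T_0$ is $\omega$-categorical. Completeness follows from Vaught's test, and model completeness from Fact 1. ∎

**Theorem 15.** *If $T$ is a universal Horn theory, or if $T_\infty$ is superstable, then $T$ is $\kappa$-unique for every infinite $\kappa$.*

*Proof.* The correspondence in Lemma 14 preserves submodels and isomorphisms. So we may assume that $T$ is countable and $\omega$-categorical, and we need only prove categoricity in uncountable powers. In the Horn case this is Fact 4. In the superstable case it suffices, by Fact 3, to rule out Vaughtian pairs.

Let $X=\varphi(\mathfrak M,\bar c)$ be an infinite definable subset of a monster model $\mathfrak M$ of $T_\infty$. The tuple $\bar c$ and countably infinitely many elements of $X$ generate a countable elementary submodel. It is saturated, by $\omega$-categoricity. So every element of $\mathfrak M$ is conjugate over $\bar c$ to an element of $\operatorname{Sg}(\bar c,X)$, and hence $\mathfrak M=\operatorname{Sg}(\bar c,X)$.

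By compactness, finitely many terms suffice for this, so it is expressed by a first-order formula about $\bar c$. Thus every elementary submodel $N$ containing $\bar c$ is generated by $\bar c$ and $\varphi(N,\bar c)$. Two such submodels with the same solutions of $\varphi(x,\bar c)$ are therefore equal. ∎

The Theorem of the introduction is now proved. Its first assertion is contained in Theorem 3 and Lemma 14. Case 1 is given by Theorems 13 and 15, case 2 by Theorem 10, case 3 by Theorem 11, and case 4 by Theorems 10 and 15.

For the Corollary, let $T$ be a $\kappa$-unique universal Horn theory. If $\kappa=\omega$, then case 1 gives uniqueness in every infinite power. If $\kappa>\omega$, then $T$ is categorical in powers $>|T|$ by Givant–Shelah [1994], and so is unique in every infinite power by Givant [1979]. For infinite $\lambda$, the free model on $\lambda$ generators is strictly $\lambda$-generated. These free models are therefore, up to isomorphism, all the models of $T$ that are not finitely generated.
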